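\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Cg}{\mathbb{C}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\comp}{^{\mathsf{c}}}
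\newcommand{\dn}{{\downarrow}}
\newcommand{\ub}{\vartriangleleft}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title{Quasi-uniform bicompletions as biframes of congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06D22, 06B10, 54E15, 54E55, 03E25}
\keywords{congruence frame, strictly zero-dimensional biframe, bicompletion, functorial quasi-uniformity, Smyth completeness}

\begin{abstract}
Manuell characterised congruence biframes among strictly zero-dimensional biframes by bicompleteness of the well-monotone quasi-uniformity. We extend his theorem to all quasi-uniform biframes satisfying a well-foundedness condition, which we also show to be necessary. We then find every functorial quasi-uniformity for which his characterisation holds: these are the ones with the same symmetrisation as the well-monotone quasi-uniformity, which is the coarsest of them. Finally, we determine the exact choice principle that his theorem requires. It is strictly weaker than the axiom of choice.
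\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a theorem of K\"unzi and Ferrario \cite{KF}, the sober spaces are the $T_0$ spaces whose well-monotone quasi-uniformity is bicomplete. Manuell \cite[Theorem 3.3]{M} found the counterpart for frames: every congruence biframe is bicomplete in the well-monotone quasi-uniformity $\sW$. Hence the $\sW$-bicompletion of a strictly zero-dimensional biframe is its congruential coreflection. This strengthens Plewe's theorem \cite{Pl} that congruence frames are ultraparacompact.

Bicompletions built from congruences also occur in the totally bounded setting, in the patch construction of Banaschewski and Br\"ummer \cite{BB} and Escard\'o \cite{E} and in the completion of Frith frames by Borlido and Suarez \cite{BS}. Each of these results concerns one particular kind of quasi-uniformity. We determine how far Manuell's theorem extends, in three respects.

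First, we allow an arbitrary quasi-uniform biframe. Theorem~\ref{thm:main} says that it is bicomplete and \emph{well-founded} if and only if it lies inside the congruence biframe of its first part and its quasi-uniformity yields a presentation of that part. Well-foundedness is automatic for quasi-uniformities that are coarser than $\sW$, totally bounded or symmetric, and in every well-founded case we obtain the bicompletion explicitly as a biframe of congruences. The model for this result is the relationship between bicompleteness and Smyth completeness of spaces \cite{Sm,Su,K}.

Second, we find all functorial quasi-uniformities on strictly zero-dimensional biframes whose bicomplete objects are the congruence biframes. By Theorem~\ref{thm:functorial} they form an interval with least element $\sW$, and each of them has the congruential coreflection as its bicompletion. The harder half of the proof constructs a bicomplete non-congruential biframe from a generic uniformly discrete sequence.

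Third, we weaken the set-theoretic assumption. Theorem~\ref{thm:choice} shows that over ZF Manuell's theorem is equivalent to a principle considered by Blass \cite{Bl}, and that no other quasi-uniformity can do better. Plewe's theorem, in contrast, is equivalent to the full axiom of choice.

\section{Background}

We follow the conventions of \cite[Section 1]{M}; see also \cite{PP} and \cite{M0}. The axiom of choice is assumed except in Section~\ref{sec:choice}.

\subsection{Biframes and congruences}

A \emph{biframe} $\cL$ consists of a frame $\cL_0$ and two subframes $\cL_1,\cL_2$ that jointly generate it. Let $\{i,j\}=\{1,2\}$. For $x\in\cL_i$ we write $x^\bullet$ for the largest element of $\cL_j$ disjoint from $x$, and $x\prec_i y$ means $x^\bullet\vee y=1$. The biframe is \emph{regular} if each $y\in\cL_i$ is the join of the elements $x\prec_i y$. Then $\cL_0$ is a regular frame. Pseudocomplements in a frame are written $\neg x$.

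If $h$ is a frame homomorphism with domain $\cL_0$, then
\begin{equation}\label{eq:epi}
 h(z)\le\neg h(z^\bullet)\le h(y)\qquad\text{whenever } z\prec_2 y.
\end{equation}
So if $\cL$ is regular, $h$ is determined by its restriction to $\cL_1$ (compare \cite{FS}).

We call $\cL$ \emph{strictly zero-dimensional} if each $a\in\cL_1$ has a complement $a\comp$ in $\cL_0$ and $\cL_2$ is the subframe generated by these complements. The congruences on a frame $L$ form a frame $\Cg L$, functorially in $L$. The congruences $\nabla_a$ and $\Delta_a$ generated by $(0,a)$ and $(a,1)$ are complementary, and the embedding $\nabla\colon L\to\Cg L$ is universal among homomorphisms with complemented values. The \emph{congruence biframe}, also written $\Cg L$, is the strictly zero-dimensional biframe with total part $\Cg L$ and first part $\nabla L$. For strictly zero-dimensional $\cL$, the \emph{congruential coreflection} $\chi\colon\Cg\cL_1\to\cL$ is the dense surjection given by $\chi(\nabla_a)=a$.

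\subsection{Quasi-uniform biframes}

A \emph{paircover} is a downset $U\subseteq\cL_1\times\cL_2$ for which $U_s=\dn\{u_1\wedge u_2\mid (u_1,u_2)\in U\}$ covers $\cL_0$. Its \emph{strong part} is the downset generated by its pairs with nonzero meet. We put
\begin{align*}
 \st_i(x,U)&=\bigvee\{u_i\mid (u_1,u_2)\in U,\ x\wedge u_j\ne0\},\\
 U^*&=\dn\{(\st_1(u_1,U),\st_2(u_2,U))\mid (u_1,u_2)\in U\}.
\end{align*}
Then $x\le\st_i(x,U)$, and $T^*\subseteq U$ implies $\st_i(\st_i(x,T),T)\le\st_i(x,U)$. Moreover,
\begin{equation}\label{eq:adj}
 \st_1(x,U)\wedge y=0\iff x\wedge\st_2(y,U)=0.
\end{equation}

Given a filter $\cU$ of paircovers and $x,y\in\cL_i$, write $x\ub_i y$ if $\st_i(x,U)\le y$ for some $U\in\cU$. The filter is a \emph{quasi-uniformity} if it is closed under strong parts, each of its members contains $T^*$ for some $T\in\cU$, and each $y\in\cL_i$ is the join of the elements $x\ub_i y$. In that case $\ub_i$ is an interpolating sublattice of $\cL_i\times\cL_i$, and $x\ub_i y$ implies both $x\prec_i y$ and $y^\bullet\ub_j x^\bullet$. In particular $\cL$ is regular. We abbreviate $\ub_1$ to $\ub$. The covers $U_s$ form a base for a uniformity $\cU_s$ on $\cL_0$, the \emph{symmetrisation}.

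We call $\cU$ \emph{totally bounded} if it has a base of finitely generated paircovers, and \emph{symmetric} if $\cL_1=\cL_2$ and it has a base of paircovers generated by pairs $(u,u)$.

For a biframe homomorphism $f\colon(\cM,\cV)\to(\cL,\cU)$, let $fV$ be the paircover generated by the image of $V$. Then $f$ is \emph{quasi-uniform} if $fV\in\cU$ for all $V\in\cV$. It is a \emph{quasi-uniform surjection} if it is onto on both parts and the $fV$ form a base for $\cU$.

\subsection{Bicompletion}

A quasi-uniform biframe is \emph{bicomplete} if all dense quasi-uniform surjections onto it are isomorphisms. Its \emph{bicompletion} is the essentially unique such surjection from a bicomplete quasi-uniform biframe. Bicompleteness is equivalent to completeness of the symmetrisation.

Call a downset $E$ of a uniform frame \emph{saturated} if $m\in E$ whenever there is a uniform cover $C$ with $m\wedge u\in E$ for all $u\in C$. By \emph{K\v r\'\i\v z's criterion}, a uniform frame is complete if and only if every saturated covering downset contains $1$. For these facts see \cite{Kr} and \cite[Section 1.4]{M}.

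\subsection{The well-monotone quasi-uniformity}

Let $\cL$ be strictly zero-dimensional. A \emph{filtration of length $\gamma$} is a weakly increasing family $\ba=(a_\xi)_{\xi\le\gamma+1}$ in $\cL_1$ with $a_0=0$, $a_{\gamma+1}=1$ and $a_\beta=\bigvee_{\xi<\beta}a_\xi$ at limits. Its \emph{cells} $a_{\xi+1}\wedge a_\xi\comp$ are pairwise disjoint, and by induction those with $\xi<\delta$ have join $a_\delta$. Thus
\[ W_\ba=\dn\{(a_{\xi+1},a_\xi\comp)\mid \xi\le\gamma,\ a_\xi\ne a_{\xi+1}\} \]
is a paircover, and $W_\ba^*=W_\ba$. The strong parts of finite intersections of these paircovers form a base for the \emph{well-monotone quasi-uniformity} $\sW$ (see \cite[Lemma 2.1]{M}).

For an infinite ordinal $\lambda$, the filtrations of length less than $\lambda$ give a coarser quasi-uniformity $\sW_\lambda$ in the same way. Thus $\sW_\omega$ is the Frith quasi-uniformity. For any quasi-uniformity containing $\sW_\omega$, the filtration $(0,a,1)$ shows that $a\ub a$ and $a\comp\ub_2a\comp$.

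\section{Preliminary results}

We introduce the three notions appearing in the main theorem and then examine their behaviour under dense surjections.

\subsection{Fragmenting covers}

The following description of the covers of a congruence frame is a one-step form of \cite[Lemma 3.2]{M}; compare also \cite{Pl}.

\begin{lemma}\label{lem:covers}
A set $C$ of congruences covers $\Cg L$ if and only if for each $c<1$ in $L$ there are $b>c$ and $\Theta\in C$ with $(c,b)\in\Theta$.
\end{lemma}
\begin{proof}
If the condition holds, then the largest element identified with $0$ by $\bigvee C$ must be $1$. Suppose it fails at $c$. If $(x,y)\in\Theta\in C$ and $x\wedge z\le c$, then $(c,c\vee(y\wedge z))\in\Theta$, and so $y\wedge z\le c$. Hence every member of $C$ lies in the congruence $\{(x,y)\mid x\to c=y\to c\}$, where $\to$ is the Heyting implication. This congruence does not contain $(0,1)$.
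\end{proof}

\begin{definition}
Let $\cL$ be a regular biframe. A cover $C$ of $\cL_0$ is \emph{fragmenting} if for each $c<1$ in $\cL_1$ there are $b>c$ in $\cL_1$ and $m\in C$ with $b\le c\vee m$. We call $\cL$ \emph{subcongruential} if $\nabla\colon\cL_1\to\Cg\cL_1$ extends to a frame homomorphism $s\colon\cL_0\to\Cg\cL_1$.
\end{definition}

The first term is borrowed from the fragmentability of Jayne and Rogers \cite{JR}. The next lemma explains the second.

\begin{lemma}\label{lem:sub}
A regular biframe $\cL$ is subcongruential if and only if all covers of $\cL_0$ are fragmenting. In that case $s$ is an injective biframe homomorphism $\cL\to\Cg\cL_1$, and it is an isomorphism if $\cL$ is strictly zero-dimensional.
\end{lemma}
\begin{proof}
Suppose $s$ exists. By \eqref{eq:epi} we have $s(y)=\bigvee_{z\prec_2y}\Delta_{z^\bullet}$ for $y\in\cL_2$, so $s$ preserves both parts. If $\iota\colon\cL_1\to\cL_0$ is the inclusion, then $\Cg\iota\circ s$ and $\nabla\colon\cL_0\to\Cg\cL_0$ agree on $\cL_1$. They are therefore equal, and $s$ is injective. In the strictly zero-dimensional case $s(a\comp)=\Delta_a$, so $s$ is onto on each part. Given a cover $C$ and $c<1$, Lemma~\ref{lem:covers} provides $b>c$ and $m\in C$ with $(c,b)\in s(m)$. Then $s(b)\le s(c\vee m)$, and so $b\le c\vee m$.

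Conversely, suppose all covers are fragmenting. For $m\in\cL_0$ consider the congruence $\theta(m)=\{(x,y)\mid x\vee m=y\vee m\}$ on $\cL_1$. The map $\theta$ extends $\nabla$ and preserves finite meets, and by Lemma~\ref{lem:covers} it sends covers to covers. Put $s(m)=\bigvee_{n\prec m}\theta(n)$, where $n\prec m$ means $\neg n\vee m=1$. Then $s$ preserves finite meets, and it extends $\nabla$ by regularity. If $n\prec\bigvee_km_k$, then $\neg n$ together with the elements $n'\prec m_k$, for all $k$, is a cover. Apply $\theta$ to this cover and meet with $\theta(n)$ to obtain $\theta(n)\le\bigvee_ks(m_k)$. Hence $s$ preserves joins.
\end{proof}

\begin{lemma}\label{lem:Ws}
For a covering downset $C$ in the total part of a strictly zero-dimensional biframe $\cL$, the following are equivalent:
\begin{enumerate}
\item $C\in\sW_s$,
\item $C$ contains the image under $\chi$ of a cover of $\Cg\cL_1$,
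\item $C$ is fragmenting.
\end{enumerate}
\end{lemma}
\begin{proof}
The biframes $\cL$ and $\Cg\cL_1$ have the same filtrations, so $\chi$ is a quasi-uniform surjection for $\sW$. Thus (1) implies (2). Since $(c,b)\in\Theta$ gives $b\le c\vee\chi(\Theta)$, Lemma~\ref{lem:covers} shows that (2) implies (3). Given (3), start from $a_0=0$, take joins at limits and, as long as $a_\xi<1$, choose $a_{\xi+1}>a_\xi$ with $a_{\xi+1}\le a_\xi\vee m$ for some $m\in C$. The resulting filtration satisfies $(W_\ba)_s\subseteq C$.
\end{proof}

\subsection{Presenting the first part}

Let $(\cL,\cU)$ be any quasi-uniform biframe. For $a\in\cL_1$ and $U\in\cU$ define a downset of $\cL_1$ by
\[ U[a]=\dn\{a\wedge u_1\mid (u_1,u_2)\in U,\ a\wedge u_2\ne0\}. \]
One may picture it as the cover of $a$ by the $U$-balls with centres in $a$. It is monotone in $U$ and in $a$, and $\bigvee U[a]=a$.

\begin{definition}
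A downset $D\subseteq\cL_1$ is \emph{inductive} if $a\in D$ whenever $U[a]\subseteq D$ for some $U\in\cU$. It is a \emph{$\cU$-ideal} if, in addition, $a\in D$ whenever every $x\ub a$ lies in $D$. Principal downsets are $\cU$-ideals, and we say that $\cU$ \emph{presents} $\cL_1$ if there are no others.
\end{definition}

For a downset $D\subseteq\cL_1$ put $\overline D=\{a\mid x\in D\text{ for all }x\ub a\}$. Let $D^\circ$ be the set of finite joins of elements $x$ such that $x\ub d$ for some $d\in D$.

\begin{lemma}\label{lem:ind}
If $D$ is inductive, then $D^\circ\subseteq D\subseteq\overline D$ and $\overline D$ is a $\cU$-ideal.
\end{lemma}
\begin{proof}
Suppose $\st_1(x_k,U)\le d_k\in D$ for $k<n$. Every element of $U[\bigvee_{k<n}x_k]$ lies below some $d_k$, so $\bigvee_{k<n}x_k\in D$. The inclusion $D\subseteq\overline D$ is clear, and $\overline D$ satisfies the second condition for a $\cU$-ideal because $\ub$ interpolates.

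Now let $U[a]\subseteq\overline D$ and $x\ub a$. Choose $T\in\cU$ with $T^*\subseteq U$ and $\st_1(x,T)\le a$. If $(t_1,t_2)\in T$ and $x\wedge t_2\ne0$, then $x\wedge t_1\ub a\wedge\st_1(t_1,T)\in U[a]$, so $x\wedge t_1\in D$. Thus $T[x]\subseteq D$ and $x\in D$. This proves $a\in\overline D$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $\cL$ be strictly zero-dimensional, let $\lambda$ be an infinite ordinal and let $\kappa$ be the least regular cardinal with $\kappa\ge\lambda$. The $\sW_\lambda$-ideals are the downsets closed under joins of fewer than $\kappa$ elements. Every quasi-uniformity containing $\sW$ presents $\cL_1$.
\end{lemma}
\begin{proof}
Since $a\ub a$ for all $a$, the ideals in question are just the inductive downsets. Such a downset $D$ is closed under finite joins by Lemma~\ref{lem:ind}. Let $\nu<\kappa$ be an infinite cardinal, assume that $D$ is closed under joins of fewer than $\nu$ elements, and take $d_\xi\in D$ for $\xi<\nu$. The cofinality $\mu$ of $\nu$ is less than $\lambda$, by the choice of $\kappa$. Let $(\nu_\eta)_{\eta\le\mu}$ increase strictly and continuously from $0$ to $\nu$. Then $a_\eta=\bigvee_{\xi<\nu_\eta}d_\xi$ defines a filtration of length $\mu$. Each element of $W_\ba[a_\mu]$ lies below some $a_{\eta+1}$ with $\eta<\mu$, and hence in $D$. So $a_\mu\in D$.

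Conversely, each $U\in\sW_\lambda$ contains a paircover generated by fewer than $\kappa$ pairs. Hence $a$ is a join of fewer than $\kappa$ elements of $U[a]$, and downsets closed under such joins are inductive. Finally, if $\cU\supseteq\sW$, then a $\cU$-ideal is inductive for every $\sW_\lambda$ and so is closed under all joins.
\end{proof}

\subsection{Well-founded quasi-uniformities}

\begin{definition}
Let $V\in\cU$. A nonempty set $P\subseteq\cL_1$ is \emph{$V$-bad} if for all $p\in P$ and $U\in\cU$ there is $q\in P\cap U[p]$ with $p\nleq\st_1(q,V)$. We say that $\cU$ is \emph{well-founded} if there is no $V$-bad set for any $V\in\cU$.
\end{definition}

Within a bad set one can descend forever through arbitrarily small balls, while no step can be retraced within distance $V$. Well-foundedness thus plays the role of Smyth completability, which for spaces says that left K-Cauchy filters are Cauchy.

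\begin{lemma}\label{lem:wf}
Every quasi-uniformity coarser than $\sW$ on a strictly zero-dimensional biframe is well-founded. So are all totally bounded and all symmetric quasi-uniformities.
\end{lemma}
\begin{proof}
Let $P$ be $V$-bad, and choose $p_0\ge p_1\ge\cdots$ in $P$ with $p_n\nleq\st_1(p_{n+1},V)$. If $V\in\sW$, then $V$ contains the strong part $T$ of an intersection of $k$ paircovers $W_\ba$. The generators $(t_1^\xi,t_2^\xi)$ of $T$ are indexed by certain $k$-tuples $\xi$ of ordinals, and $t_2^\xi$ decreases as $\xi$ increases coordinatewise. Since $\st_1(p_n,T)\nleq\st_1(p_{n+1},T)$, there is an index $\xi(n)$ such that $t_2^{\xi(n)}$ meets $p_n$ but not $p_{n+1}$. Every sequence of ordinals has a weakly increasing subsequence, so $\xi(m)\le\xi(n)$ for some $m<n$. But then $p_n\wedge t_2^{\xi(n)}\le p_{m+1}\wedge t_2^{\xi(m)}=0$, a contradiction. In the totally bounded case argue in the same way with a finitely generated $T$ and $\xi(m)=\xi(n)$.

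In the symmetric case, badness provides $p\in P$ and $(u,u)\in V$ with $p\le u$. As $0\notin P$, every $q\in P$ below $p$ meets $u$. So $p\le\st_1(q,V)$ for all such $q$, again a contradiction.
\end{proof}

\subsection{Dense surjections}

Let $f\colon(\cM,\cV)\to(\cL,\cU)$ be a dense quasi-uniform surjection and let $r$ be the right adjoint of $f_1$. By density, two elements are disjoint exactly when their images are. Together with $fr(a)=a$ this gives, for $x\in\cM_1$ and $V\in\cV$,
\begin{equation}\label{eq:dense}
\begin{gathered}
 f(V[x])=(fV)[f(x)],\qquad f(\st_1(x,V))=\st_1(f(x),fV),\\
 rf(x)\le\st_1(rf(x),V)=\st_1(x,V).
\end{gathered}
\end{equation}
The second formula shows that both $f$ and $r$ preserve $\ub$. The corresponding statements hold for second parts.

\begin{lemma}\label{lem:dense}
For $m\in\cM_1$ put $D_m=\{a\in\cL_1\mid r(a)\le m\}$.
\begin{enumerate}
\item The map $m\mapsto D_m$ is an order embedding of $\cM_1$ into the $\cU$-ideals, and $\bigvee D_m=f(m)$.
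\item If $\cU$ presents $\cL_1$, then $f_1$ is an isomorphism.
\item If $\cV$ presents $\cM_1$, then every $\cU$-ideal has the form $D_m$.
\item If $\cU$ is well-founded, then so is $\cV$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $(fV)[a]\subseteq D_m$. Each $x\in V[r(a)]$ has $f(x)\in D_m$ and hence $x\le m$. Taking the join gives $r(a)\le m$. So $D_m$ is inductive, and the same argument with the elements $x\ub r(a)$ shows that it is a $\cU$-ideal. By \eqref{eq:dense} it contains $f(x)$ for all $x\ub m$. Therefore $\bigvee r(D_m)=m$ and $\bigvee D_m=f(m)$, which gives the claim.

(2) In this case $D_m=\dn f(m)$, so $f_1$ is injective by (1).

(3) Let $D$ be a $\cU$-ideal. By \eqref{eq:dense} the downset $f_1^{-1}(D)$ is inductive, so $\overline{f_1^{-1}(D)}=\dn m$ for some $m$. Thus $a\in D_m$ if and only if $f(x)\in D$ for all $x\ub r(a)$. This certainly holds if $a\in D$. Conversely, if it holds, then taking $x=r(b)$ shows that every $b\ub a$ lies in $D$, so $a\in D$.

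(4) Let $P$ be $V$-bad and choose $T\in\cV$ with $T^*\subseteq V$. If $f(p)\le\st_1(f(q),fT)$, then \eqref{eq:dense} gives $p\le rf(\st_1(q,T))\le\st_1(q,V)$. By the first formula of \eqref{eq:dense}, it follows that $f(P)$ is $fT$-bad.
\end{proof}

\section{Main results}

\subsection{Arbitrary quasi-uniform biframes}

Fix a quasi-uniform biframe $(\cL,\cU)$. We begin with sufficient conditions for bicompleteness and for well-foundedness.

\begin{proposition}\label{prop:complete}
If $\cL$ is subcongruential and $\cU$ presents $\cL_1$, then $\cU$ is bicomplete.
\end{proposition}
\begin{proof}
Let $f\colon\cM\to\cL$ be a dense quasi-uniform surjection. By Lemma~\ref{lem:dense}, $f_1$ is an isomorphism. Let $g\colon\cL_1\to\cM_0$ be its inverse followed by the inclusion. The homomorphisms $\Cg g\circ s\circ f_0$ and $\nabla\colon\cM_0\to\Cg\cM_0$ agree on $\cM_1$, so they are equal. Hence $f_0$ is injective and $f$ is an isomorphism.
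\end{proof}

\begin{proposition}\label{prop:wf}
If $\cU$ presents $\cL_1$ and every cover in $\cU_s$ is fragmenting, then $\cU$ is well-founded.
\end{proposition}
\begin{proof}
Suppose $P$ is $V$-bad, and let $D$ consist of the elements of $\cL_1$ with no member of $P$ below them. If $p\in P$ and $p\le a$, then each $U[a]\supseteq U[p]$ meets $P$. So $D$ is inductive, and $\overline D=\dn c$ for some $c$. Here $c<1$, since $1\ub1$ and $1\notin D$.

Choose $T\in\cU$ with $T^*\subseteq V$. As $T_s$ is fragmenting, there are $b\nleq c$ and $(t_1,t_2)\in T$ with $b\le c\vee(t_1\wedge t_2)$. Replacing $b$ by $b\wedge t_1$, we may assume $b\le t_1$. Some $b'\ub b$ is not below $c$ and hence not in $D$. So there are $p\in P$ and $U\in\cU$ with $U\subseteq T$ and $\st_1(p,U)\le b$.

Let $q\in P$ with $q\le p$. If $q$ were disjoint from $\st_2(t_2,T)$, then $\st_1(q,U)$ would be disjoint from $t_2$ by \eqref{eq:adj}. Since $\st_1(q,U)\le c\vee t_2$, this would give $q\ub c$ and so $q\in D$, which is false. Thus $q$ meets $\st_2(t_2,T)$. As $(t_1,\st_2(t_2,T))\in V$, we obtain $p\le t_1\le\st_1(q,V)$. This holds for all such $q$, contradicting badness at $p$.
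\end{proof}

For the converse we show that covers are fragmenting relative to every $\cU$-ideal.

\begin{lemma}\label{lem:key}
Suppose $\cU$ is bicomplete and well-founded. Let $D$ be a $\cU$-ideal, let $a\in\cL_1\setminus D$ and let $C$ be a cover of $\cL_0$. Then there are $b\in\cL_1\setminus D$, $m\in C$ and $d\in D^\circ$ with $b\le a$ and $b\le m\vee d$.
\end{lemma}
\begin{proof}
First let $C=V_s$ with $V\in\cU$. Choose $T,R\in\cU$ with $T^*\subseteq R$ and $R^*\subseteq V$. The set $P=\{p\in\cL_1\setminus D\mid p\le a\}$ is nonempty and is not $T$-bad. So there are $p\in P$ and $U\in\cU$ such that $p\le\st_1(q,T)$ for all $q\in P\cap U[p]$, and we may assume $U\subseteq T$. Since $D$ is inductive, there is $e\in U[p]\setminus D$. Take $(t_1,t_2)\in U$ with $e\le t_1$ and $p\wedge t_2\ne0$, and put $y=\st_2(t_2,T)$.

If $q\le e$ and $q\notin D$, then $\st_1(q,T)\ge p$ meets $t_2$, so $q$ meets $y$ by \eqref{eq:adj}. Hence $e\wedge y^\bullet\in D$. Put $v=\st_2(y,R)$, so that $(t_1,v)\in V$, and interpolate $y\ub_2z\ub_2v$. Since $D$ is a $\cU$-ideal, some $b\ub e$ lies outside $D$. Then $d=b\wedge z^\bullet\ub e\wedge y^\bullet$, so $d\in D^\circ$. Finally, $z^\bullet\vee v=1$ gives $b\le(t_1\wedge v)\vee d$, as required.

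For a general cover, let $E$ be the set of those $m\in\cL_0$ for which no $b$ and $d$ as in the statement exist. It is a downset not containing $1$. We claim that it is saturated. Let $m\notin E$, with witnesses $b$ and $d$, and let $V\in\cU$. The first case, applied to $b$, gives $b'\le b$ outside $D$ with $b'\le u\vee d'$ for some $u\in V_s$ and $d'\in D^\circ$. Then $b'\le(m\wedge u)\vee(d\vee d')$, so $m\wedge u\notin E$. This proves the claim. By K\v r\'\i\v z's criterion $E$ is not a cover, and therefore $C\nsubseteq E$.
\end{proof}

\begin{theorem}\label{thm:main}
For any quasi-uniform biframe $(\cL,\cU)$ the following are equivalent:
\begin{enumerate}
\item $\cU$ is bicomplete and well-founded,
\item $\cL$ is subcongruential and $\cU$ presents $\cL_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (2) implies (1) follows from Propositions~\ref{prop:complete} and~\ref{prop:wf} and Lemma~\ref{lem:sub}.

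Assume (1). Lemma~\ref{lem:key} with $D=\dn c$ and $a=1$ shows that every cover is fragmenting, so $\cL$ is subcongruential. Now let $D$ be a $\cU$-ideal that does not contain its join $c$. Then some $a\ub c$ lies outside $D$. Since $\bigvee D^\circ=c$, the set $D^\circ\cup\{a^\bullet\}$ is a cover. Take $b$, $m$ and $d$ from Lemma~\ref{lem:key} for this cover. If $m=a^\bullet$, then $b\le d$, and otherwise $m\vee d\in D^\circ$. Either way $b\in D$ by Lemma~\ref{lem:ind}, a contradiction.
\end{proof}

By Lemmas~\ref{lem:sub}, \ref{lem:kappa} and~\ref{lem:wf}, the case $\cU=\sW$ is Manuell's theorem. We can now also decide which coarser quasi-uniformities suffice, and how long the filtrations need to be.

\begin{corollary}\label{cor:coarser}
Let $\cL$ be strictly zero-dimensional. A quasi-uniformity $\cU\subseteq\sW$ is bicomplete if and only if $\cL$ is a congruence biframe and $\cU$ presents $\cL_1$. For $\cU=\sW_\lambda$ the last condition says that $\cL_1$ has no strictly increasing sequence of type $\kappa$, where $\kappa$ is the least regular cardinal with $\kappa\ge\lambda$.
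\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Lemmas~\ref{lem:sub} and~\ref{lem:wf}. For the second, use Lemma~\ref{lem:kappa}. A strictly increasing sequence of type $\kappa$ generates a nonprincipal downset closed under joins of fewer than $\kappa$ elements, and in any such downset one can construct such a sequence by recursion.
\end{proof}

For instance, if $L$ has a countable base, then filtrations of length at most $\omega$ already make $\Cg L$ bicomplete. Next we extend the description of the bicompletion in \cite[Corollary 3.4]{M}.

\begin{corollary}\label{cor:completion}
Let $(\cL,\cU)$ be a well-founded quasi-uniform biframe. The $\cU$-ideals form a frame $\fS$, and the bicompletion of $\cL$ is the subbiframe of $\Cg\fS$ with first part $\nabla\fS$ and with second part generated by the congruences
\[ \bigvee_{z\ub_2y}\Delta_{\dn z^\bullet}\qquad(y\in\cL_2). \]
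The bicompletion map sends $\nabla_D$ to $\bigvee D$.
\end{corollary}
\begin{proof}
Let $f\colon(\cM,\cV)\to(\cL,\cU)$ be the bicompletion. By Lemma~\ref{lem:dense} and Theorem~\ref{thm:main}, $\cM$ embeds in $\Cg\cM_1$ via $s$, and $m\mapsto D_m$ is an isomorphism $\cM_1\cong\fS$. It sends $r(a)$ to $\dn a$ and turns $f_1$ into the join map.

Let $r_2$ be the right adjoint of $f_2$. By \eqref{eq:dense} for second parts, the elements $r_2(y)$ generate $\cM_2$. By \eqref{eq:epi} we have $s(r_2(y))=\bigvee\{\Delta_{w^\bullet}\mid w\ub_2r_2(y)\}$. Density gives $w^\bullet=r(f(w)^\bullet)$. Since $f$ and $r_2$ preserve $\ub_2$, the elements $f(w)$ occurring here are exactly the $z\ub_2y$.
\end{proof}

\begin{remark}
For totally bounded $\cU$ this realises the bicompletion inside the congruence frame of its first part, as in \cite{BB,E}. For symmetric $\cU$ the frame $\fS$ is the completion constructed in \cite{Kr}.
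\end{remark}

\begin{corollary}\label{cor:finer}
For a quasi-uniformity $\cU\supseteq\sW$ on a strictly zero-dimensional biframe $\cL$, the following are equivalent:
\begin{enumerate}
\item $\cU$ is well-founded,
\item $\chi$ is the underlying map of the bicompletion,
\item $\cU_s=\sW_s$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:kappa}, $\cU$ presents $\cL_1$. So in Corollary~\ref{cor:completion} we have $\fS\cong\cL_1$, and $y=a\comp$ yields the generator $\Delta_a$. Thus (1) implies (2). Lemma~\ref{lem:Ws} shows that (2) implies (3), and together with Proposition~\ref{prop:wf} that (3) implies (1).
\end{proof}

\subsection{Functorial quasi-uniformities}

A \emph{functorial quasi-uniformity} $\sF$ assigns a quasi-uniformity to each strictly zero-dimensional biframe in such a way that all biframe homomorphisms are quasi-uniform (compare \cite{FP}). One example is $\sW$. Another is the \emph{fine}, or largest, quasi-uniformity. By naturality of $\chi$, a third is obtained by giving $\cL$ the image under $\chi$ of the fine quasi-uniformity of $\Cg\cL_1$. We denote it by $\sG$.

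We first show that $\sW$ cannot be made coarser functorially. For the special position of the well-monotone quasi-uniformity among functorial quasi-uniformities on spaces, see Br\"ummer and K\"unzi \cite{BK}.

\begin{proposition}\label{prop:lower}
If all congruence biframes are bicomplete in a functorial quasi-uniformity $\sF$, then $\sW\subseteq\sF$.
\end{proposition}
\begin{proof}
Let $\ba$ be a filtration of length $\gamma$ in $\cL$, and let $\kappa>\gamma$ be an infinite regular cardinal. Let $\cO$ be the biframe whose total part is the powerset $\cP\kappa$, whose first part consists of the initial segments (the ordinals up to $\kappa$) and whose second part consists of the final segments. All its covers are fragmenting, as one sees by taking $b=c+1$. So it is a congruence biframe.

The bounded subsets of $\kappa$ form a covering downset, which by bicompleteness is not saturated. So there are an unbounded set $m$ and $V\in\sF(\cO)$ such that $m\cap v$ is bounded for all $v\in V_s$. In particular, $v_1<\kappa$ whenever $(v_1,v_2)\in V$ and $v_2\ne\emptyset$. Choose $T\in\sF(\cO)$ with $T^*\subseteq V$. Any $\alpha<\kappa$ lies in $t_1\cap t_2$ for some $(t_1,t_2)\in T$, and then $\st_1(\alpha+1,T)\le\st_1(t_1,T)<\kappa$. We may therefore define a strictly increasing sequence $(\beta_\xi)_{\xi\le\gamma+1}$ in $\kappa$ by $\beta_0=0$ and $\beta_{\xi+1}=\st_1(\beta_\xi+1,T)$, with suprema at limits. Put
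\[ h(X)=\bigvee\{a_{\xi+1}\wedge a_\xi\comp\mid\xi\le\gamma,\ \beta_\xi\in X\}. \]
This is a biframe homomorphism $\cO\to\cL$, since the cells form a disjoint cover and each initial segment is sent to some $a_\delta$.

Let $(t_1,t_2)\in T$ with $h(t_1\cap t_2)\ne0$. Then $\beta_\xi\in t_1\cap t_2$ for some $\xi$ with $a_\xi\ne a_{\xi+1}$. Whenever $\beta_\eta\in t_2$ with $\eta\le\gamma$, we have $t_1\le\beta_{\eta+1}$. Taking $\eta=\xi$ gives $h(t_1)\le a_{\xi+1}$. The case $\eta<\xi$ cannot occur, because $\beta_\xi\in t_1$, and so $h(t_2)\le a_\xi\comp$. Thus $W_\ba$ contains the strong part of $hT$ and belongs to $\sF(\cL)$.
\end{proof}

The upper bound rests on the next result. Its proof uses the method of forcing, but requires only the regular open algebra of a poset.

\begin{proposition}\label{prop:upper}
Let $\cU$ be a quasi-uniformity on a strictly zero-dimensional biframe $\cL$ with $\cU_s\nsubseteq\sW_s$. There is a homomorphism $h\colon\cL\to\cM$ to a strictly zero-dimensional biframe that is not a congruence biframe, but is bicomplete in every quasi-uniformity that contains $\sW$ and makes $h$ quasi-uniform.
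\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Ws} there are $V\in\cU$ and $c<1$ in $\cL_1$ such that, for $b\in\cL_1$ and $v\in V_s$, the inequality $b\le c\vee v$ implies $b\le c$. Choose $T\in\cU$ with $T^*\subseteq V$.

\emph{Step 1: if $b\in\cL_1$ and $b\le c\vee w$, where $w$ is a finite join of members of $T_s$, then $b\le c$.}
For $(t_1,t_2)\in T$ we have
\[ t_1\wedge t_2\le t_1\wedge(t_2^\bullet)\comp\le t_1\wedge\st_2(t_2,T)\in V_s. \]
So we may assume that $w$ is a join of $n$ members of $V_s$ of the form $x\wedge y\comp$ with $x,y\in\cL_1$. We use induction on $n$, the case $n=0$ being trivial. Write $w=w'\vee(x\wedge y\comp)$. Then $b\wedge y\le c\vee w'$, so $b\wedge y\le c$ by induction. Hence $b\wedge x\le c\vee(x\wedge y\comp)$, and so $b\wedge x\le c$. Therefore $b\le c\vee w'$, and $b\le c$ by induction again.

\emph{Step 2: a generic sequence.}
For a covering downset $S$ write $S(m)=\bigvee\{u\in S\mid u\wedge m\ne0\}$. By taking two star-refinements we find $S\in\cU_s$ with $S(S(m))\in T_s$ for all $m\in S$. Let $Q$ be the set of finite sequences $q=(q_n)_{n<|q|}$ of nonzero elements of $S$ below $c\comp$ such that no element of $S$ meets both $q_k$ and $q_n$ for $k\ne n$. Put $q'\le q$ if $|q'|\ge|q|$ and $q'_n\le q_n$ for all $n<|q|$.

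If $b\in\cL_1$ and $b\nleq c$, then any $q\in Q$ can be prolonged by a term below $b$. Indeed, put $w=\bigvee_nS(S(q_n))$. By Step 1 we have $b\wedge c\comp\nleq w$, so some $m\in S$ below $b\wedge c\comp$ is not below $w$. This $m$ is nonzero and disjoint from every $S(q_n)$, so it can be appended to $q$.

Let $B$ be the Booleanisation of the frame of downsets of $Q$. It is nontrivial, as $Q$ contains the empty sequence. The quotient map identifies downsets $X\subseteq Y$ whenever $X$ is \emph{dense} in $Y$, that is, whenever each member of $Y$ lies above a member of $X$. For $n<\omega$ and $m\in\cL_0$, let $p_n(m)\in B$ be the image of
\[ G_n(m)=\{q\in Q\mid n<|q|,\ q_n\le m\}. \]
The map $G_n$ preserves binary meets, and $G_n(1)$ is dense in $Q$ because sequences can be prolonged. Also $\bigcup_kG_n(m_k)$ is dense in $G_n(\bigvee_km_k)$, since $q_n$ can be replaced by a nonzero $q_n\wedge m_k$. Hence each $p_n\colon\cL_0\to B$ is a frame homomorphism. The definition of $Q$ and the previous paragraph give
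\begin{enumerate}
\item[(a)] $p_n(c)=0$,
\item[(b)] $p_k(u)\wedge p_n(u)=0$ for $u\in S$ and $k\ne n$,
\item[(c)] $\bigvee_{n\ge N}p_n(b)=1$ for all $N<\omega$ and all $b\in\cL_1$ with $b\nleq c$.
\end{enumerate}

\emph{Step 3: the biframe $\cM$.}
Put $\cM_0=B^\omega$ and $h=(p_n)_{n<\omega}$, and let $\delta\colon B\to B^\omega$ be the diagonal. Let $\cM_1$ be the subframe generated by $h(\cL_1)\cup\delta(B)$, and $\cM_2$ the subframe generated by the complements of elements of $\cM_1$. By (b), the element $e_n=\bigvee_{u\in S}h(u)\wedge\delta(p_n(u))$ has $n$th coordinate $1$ and all others $0$. The $e_n$ and the constants generate $B^\omega$. So $\cM$ is a strictly zero-dimensional biframe, and $h$ is a biframe homomorphism.

A nonzero element of $\cM_1$ lies above a nonzero element $\delta(x)\wedge h(b)$ with $b\in\cL_1$. By (a) we have $b\nleq c$, so by (c) this element has infinitely many nonzero coordinates. Hence the cover $\{e_n\mid n<\omega\}$ fails to be fragmenting at $0$, and $\cM$ is not a congruence biframe.

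\emph{Step 4: bicompleteness.}
Give $\cM$ a quasi-uniformity as in the statement, and let $E$ be a saturated covering downset. Fix $u\in S$ and consider the downset $A=\{x\in B\mid\delta(x)\wedge h(u)\in E\}$. Every nonzero $x\in B$ lies above a nonzero member of $A$. This is clear if $\delta(x)\wedge h(u)=0$. Otherwise, as $E$ covers, there are $n$ and $y\in E$ such that $x'=x\wedge p_n(u)\wedge y_n$ is nonzero, and then $\delta(x')\wedge h(u)\le y$ by (b).

A maximal disjoint set $\Pi$ of nonzero members of $A$ therefore has join $1$. Well-ordering $\Pi$ and taking partial joins exhibits $\delta(\Pi)$ as the set of nonzero cells of a filtration. So $\delta(\Pi)$ generates a uniform cover, and saturation gives $h(u)\in E$. Since $h(S)$ also generates a uniform cover, $1\in E$. K\v r\'\i\v z's criterion now applies.
\end{proof}

\begin{theorem}\label{thm:functorial}
For a functorial quasi-uniformity $\sF$ on strictly zero-dimensional biframes the following are equivalent:
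\begin{enumerate}
\item the biframes that are bicomplete in $\sF$ are exactly the congruence biframes,
\item the congruential coreflection always underlies the bicompletion in $\sF$,
\item $\sF_s=\sW_s$,
\item $\sW\subseteq\sF$ and $\sF$ is well-founded on every biframe,
\item $\sW\subseteq\sF\subseteq\sG$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Proposition~\ref{prop:lower} gives $\sW\subseteq\sF$. If $\sF_s\nsubseteq\sW_s$ on some biframe, then the biframe $\cM$ of Proposition~\ref{prop:upper} would contradict (1). So (3) holds, and (4) follows by Corollary~\ref{cor:finer}.

Assume (4). The same corollary gives (2). In particular $\sF(\cL)$ is the image under $\chi$ of a quasi-uniformity on $\Cg\cL_1$, which gives (5). Next, (5) implies (3) by Lemma~\ref{lem:Ws}.

Finally, (2) clearly implies (1). So does (3), because bicompleteness depends only on the symmetrisation and (1) holds for $\sW$.
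\end{proof}

The interval in Theorem~\ref{thm:functorial} is large, but it does not reach the fine quasi-uniformity.

\begin{example}
For an infinite cardinal $\kappa$, add to the generators of $\sW$ the paircovers $\dn\{(a,a)\mid a\in\Pi\}$, where $\Pi\subseteq\cL_1$ is a partition of size less than $\kappa$. This gives a functorial quasi-uniformity $\sF_\kappa$. It satisfies (3), since covers contained in $\cL_1$ are fragmenting.

These quasi-uniformities are all distinct. On $(\cP\kappa,\cP\kappa,\cP\kappa)$ the paircover given by the partition into singletons lies in $\sF_\mu$ for $\mu>\kappa$, but not in $\sF_\kappa$. Indeed, the common refinement of finitely many partitions of size less than $\kappa$ has an infinite block. Given also finitely many filtrations, this block contains points $x\ne y$ such that $y$ enters each filtration no later than $x$. The resulting generator $(u_1,u_2)$ with $x\in u_1\cap u_2$ then has $y\in u_1$.
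\end{example}

\begin{example}
Give $\cP\omega$ the final segments as first part and the initial segments as second part. The paircover generated by the pairs $([n,\infty),[0,n])$ is a base for a quasi-uniformity. This is bicomplete, since the singletons form a uniform cover, and hence so is the fine quasi-uniformity. But the cover by singletons is not fragmenting, so the biframe is not subcongruential. Thus bicompleteness alone does not imply condition (2) of Theorem~\ref{thm:main}.
\end{example}

\subsection{The role of choice}\label{sec:choice}

We now work in ZF. Call a set \emph{almost well-orderable} if it can be obtained from sets with at most one element by transfinitely iterating unions of ordinal-indexed families. By induction on the stage of construction, these sets are closed under subsets and under unions indexed by an almost well-orderable set. In Blass's model without nonprincipal ultrafilters \cite{Bl}, every set is almost well-orderable although the axiom of choice fails.

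Lemmas~\ref{lem:covers} and~\ref{lem:ind} and Proposition~\ref{prop:complete} were proved without choice. The necessity of K\v r\'\i\v z's criterion does not need it either, since it comes from his explicit construction of the completion as a frame of downsets.

Given $Z\subseteq\cP X$, we topologise $Z$ by the base of sets $[t]=\{J\in Z\mid t\subseteq J\}$ with $t\subseteq X$ finite. Open sets are upward closed in $Z$. We write $L_Z$ for the frame of open sets and $\sigma\colon\Cg L_Z\to\cP Z$ for the homomorphism with $\sigma(\nabla_a)=a$. The next lemma is a variant of the usual $\Delta$-system argument.

\begin{lemma}\label{lem:delta}
Let $Z$ be the set of subsets of $X$ with almost well-orderable complement. The union of an ordinal-indexed family of proper open subsets of $Z$ is proper.
\end{lemma}
\begin{proof}
Let $G\ne Z$ be open, and let $M$ be the set of minimal finite $t$ with $[t]\subseteq G$. We claim that $M$ is almost well-orderable. Write $M_n(s)$ for the set of $n$-element members of $M$ that contain $s$. If the claim fails, then some $M_n(\emptyset)$ is not almost well-orderable. Take $s$ of the largest size for which $M_n(s)$ is not almost well-orderable. For $J\in[s]$, the members of $M_n(s)$ not contained in $J$ form the almost well-orderable set $\bigcup_{x\in X\setminus J}M_n(s\cup\{x\})$. So some member of $M_n(s)$ is contained in $J$, and $J\in G$. Thus $[s]\subseteq G$, and minimality gives $M_n(s)\subseteq\{s\}$, a contradiction.

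Hence $H_G=\bigcup M$ is almost well-orderable. Every $J\in G$ meets $H_G$, since $\emptyset\notin M$. As $H_G$ is defined from $G$ without any choices, for a family $(G_\xi)$ as in the statement we can form $X\setminus\bigcup_\xi H_{G_\xi}$. This point of $Z$ lies in no $G_\xi$.
\end{proof}

\begin{theorem}\label{thm:choice}
The following are equivalent over ZF:
\begin{enumerate}
\item every set is almost well-orderable,
\item every congruence biframe is bicomplete in $\sW$,
\item every congruence frame admits a complete uniformity.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and let $D$ be a $\sW$-ideal. Given $d_\xi\in D$ for $\xi<\gamma$, the partial joins $a_\eta=\bigvee_{\xi<\eta}d_\xi$ form a filtration. They lie in $D$ for all $\eta\le\gamma$, by induction: at zero and at successors use Lemma~\ref{lem:ind}, and at limits use $W_\ba[a_\eta]\subseteq D$. A further induction shows that $D$ contains the join of each of its almost well-orderable subsets. So $D$ is principal, and Proposition~\ref{prop:complete} gives (2). Symmetrisation shows that (2) implies (3).

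Now suppose $X$ is not almost well-orderable. Take $Z$ as in Lemma~\ref{lem:delta} and consider any uniformity on $\Cg L_Z$. The \emph{cones} $Z_J=\{J'\in Z\mid J'\subseteq J\}$ with $J\in Z$ are nonempty and closed under binary intersections. We claim that each uniform cover $C$ has a member whose image under $\sigma$ contains a cone.

Let $C'$ be a uniform star-refinement of $C$. Put $c_0=\emptyset$, take unions at limits, and let $c_{\xi+1}$ be the union of all open $b\supseteq c_\xi$ such that $(c_\xi,b)$ lies in some member of $C'$. By Lemma~\ref{lem:covers} this sequence increases strictly until it reaches $Z$. By Lemma~\ref{lem:delta} it first does so at a successor stage $\xi+1$. Take $J\in Z\setminus c_\xi$ and $\Theta_0\in C'$ with $J\in\sigma(\Theta_0)$. Each $J'\in Z_J$ lies in some $b$ with $(c_\xi,b)\in\Theta\in C'$. As open sets are upward closed, both $J'$ and $J$ lie in $b\setminus c_\xi\subseteq\sigma(\Theta)$. In particular $\Theta$ meets $\Theta_0$. So the image under $\sigma$ of the $C'$-star of $\Theta_0$ contains $Z_J$, which proves the claim.

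Let $E$ be the downset of congruences whose image under $\sigma$ misses some cone. If $\sigma(u)$ contains a cone and $\Theta\wedge u\in E$, then $\Theta\in E$. So $E$ is saturated by the claim. It contains each $\nabla_{[\{x\}]}$, and these form a cover because $\emptyset\notin Z$. But $1\notin E$, so the uniformity is not complete and (3) fails.
\end{proof}

Recall that a frame is \emph{ultraparacompact} if each of its covers can be refined to a partition. With choice, Plewe's theorem follows from Manuell's \cite{M}. Our last result shows that without choice it does not.

\begin{proposition}
Over ZF, the ultraparacompactness of all congruence frames is equivalent to the axiom of choice.
\end{proposition}
\begin{proof}
One direction is the theorem of \cite{Pl}. For the other, let $Z$ be the set of nonempty subsets of a set $X$, and let $\Pi$ be a partition of $\Cg L_Z$ refining the cover $\{\nabla_{[\{x\}]}\mid x\in X\}$. Each $J\in Z$ lies in $\sigma(\Theta_J)$ for a unique $\Theta_J\in\Pi$, and $F(J)=\bigcap\sigma(\Theta_J)$ is a nonempty subset of $J$. Since $\Theta_J$ is a join of congruences $\nabla_b\wedge\Delta_c$, we have $J\in b\setminus c\subseteq\sigma(\Theta_J)$ for some open $b$ and $c$. Some finite nonempty subset of $J$ lies in $b$, and it cannot lie in $c$. So $F(J)$ is finite. This proves the axiom of multiple choice, which implies the axiom of choice in ZF \cite[Theorem 9.1]{J}.
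\end{proof}

\end{document}
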